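\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{The icosahedral web of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dolgachev's description of the discriminant, the
Steinerian and the apolar system of the web of quadrics with icosahedral
symmetry. It needs no computer and expands no determinant.
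\end{abstract}

\maketitle

\section{Introduction}
The icosahedron group $\frakA_5$ has two irreducible actions on $\bbP^3$, and
each of them preserves a pencil of quartic surfaces. The first is the pencil
$$S_t:\quad y_1^4+\cdots+y_5^4-t(y_1^2+\cdots+y_5^2)^2=y_1+\cdots+y_5=0$$
of K.~Hashimoto \cite{Hashimoto}. The second comes from the action of the binary
icosahedral group on binary cubics, and was studied in \cite{CPS}, \cite{CS}.

The main result of I.~Dolgachev's paper \cite{Dolgachev}, announced in its
introduction, links the two pencils through the web of quadrics invariant under
the second action. Two members of the second pencil have the larger symmetry
group $\frakS_5$, and they are smooth. The discriminant surface of the web is the
ten-nodal quartic $S_{7/30}$, a fact also found by S.~Mukai. The Steinerian
surface of the web is one of the two smooth members. Finally, the apolar system
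of the web contains the nets of quadrics through two invariant twisted cubics,
and these produce the rational plane sextics of R.~Winger \cite{Winger1},
\cite{Winger2}. These four assertions are Theorems
\ref{smooth}--\ref{winger} below. We prove them over any algebraically closed
field $\Bbbk$ of characteristic $\ne 2,3,5$, and obtain the same equations as
\cite{Dolgachev}.

The proof in loc.\,cit.\ starts from Klein's matrices for the generators of the
group, finds a basis of the web, and calls on computer algebra three times: for
the discriminant, for the Steinerian, and for smoothness. We need neither the
generators nor the basis, and each machine calculation gives way to one
observation. The discriminant is determined by one of its points, and a quadric
invariant under $\frakS_3$ is forced to be singular. The Steinerian is determined
by a sign, which is the determinant of a $4$-cycle. Smoothness holds because an
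$\frakS_5$-orbit has at least $20$ points, while B\'ezout's theorem allows a
quartic at most $18$ isolated singular points.

Several ingredients come from earlier work. The decomposition \eqref{decomp}, the
two twisted cubics, the use of their tangent surfaces to span the pencil, and the
exclusion of singular curves by a plane section are in the paper of I.~Cheltsov,
V.~Przyjalkowski and C.~Shramov \cite[\S2]{CPS}. So is the idea of restricting
singularities by the lengths of orbits. They combine it with results on non-Du
Val points and on K3 surfaces to find all singular members of the second pencil
over $\mathbb{C}$; for our purpose the classical count with two polars is enough.
The smooth $\frakS_5$-invariant quartics are also found in \cite{FMPK}, by
calculation in coordinates in characteristic $0$. The matrix \eqref{K} appears in
\cite[\S4]{Dolgachev}; here it is derived directly and is the source of all the
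equations in the second $\bbP^3$.

\section{Two representations and two twisted cubics}
Let $G=\SL(2,\bbF_5)$, so that $G/\{\pm1\}=\frakA_5$. The group $G$ is perfect,
hence the equation of an invariant hypersurface is an invariant polynomial. Its
order is invertible in $\Bbbk$, so its representations are described by the
ordinary character table \cite[p.~2]{ATLAS}. We write $|E|$ for the projective
space of lines in $E$.

Let $\bbV$ be an irreducible $2$-dimensional representation of $G$. The two
irreducible representations of dimension $4$ are
$$\bbU=S^3\bbV,\qquad \bbW=\{y\in\Bbbk^5: y_1+\cdots+y_5=0\}.$$
An element with eigenvalues $\lambda^{\pm1}$ on $\bbV$ has eigenvalues
$\lambda^{\pm1},\lambda^{\pm3}$ on $\bbU$. This gives the following table, where
$i,\omega,\epsilon$ are primitive roots of unity of orders $4,3,5$.
$$
\begin{array}{l|cccc}
\text{order in }\frakA_5&1&2&3&5\\
\text{number of elements}&1&15&20&24\\
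\text{order of the chosen lift to }G&1&4&3&5\\ \hline
\text{eigenvalues on }\bbU&1,1,1,1&i,i,-i,-i&1,1,\omega,\omega^2&
\epsilon,\epsilon^2,\epsilon^3,\epsilon^4\\
\text{character of }S^2\bbU^\vee&10&-2&1&0\\
\text{character of }S^4\bbU^\vee&35&3&2&0
\end{array}
$$
Thus the invariant quartic forms on $\bbU$ make up a space of dimension
$(35+45+40)/60=2$. Also $(10,-2,1,0)=(4,0,1,-1)+(6,-2,0,1)$, that is,
\begin{equation}\label{decomp}
S^2\bbU^\vee=\bbW\oplus\calN\oplus\calN',
\end{equation}
where $\calN,\calN'$ are the two irreducible $3$-dimensional representations of
$\frakA_5$. The summand $\bbW$ is the \emph{icosahedral web}. We denote by $q_y$
the quadratic form, and also the symmetric bilinear form, that corresponds to
$y\in\bbW$.

The trace of an element of $G$ on $\bbU$ depends only on its order, so it is
unchanged under conjugation by $\GL(2,\bbF_5)$. By Schur's lemma, the action of
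$\frakA_5$ on $|\bbU|$ extends to $\PGL(2,\bbF_5)=\frakS_5$, whose elements are
represented by matrices normalizing $G$. This is the whole normalizer of
$\frakA_5$ in $\PGL(\bbU)$: we have $\mathrm{Aut}(\frakA_5)=\frakS_5$, and a
matrix that commutes up to scalars with the perfect group $G$ commutes with it.
Odd permutations induce outer automorphisms of $\frakA_5$. Hence they preserve
the summand $\bbW$ and interchange $\calN$ and $\calN'$.

Coordinates $u,v$ on $\bbV$ give coordinates on $\bbU$ in which the cubes of
vectors are
$$(x_0,x_1,x_2,x_3)=(u^3,u^2v,uv^2,v^3).$$
They form an invariant twisted cubic $C$. The net of quadrics through $C$ is a
summand of \eqref{decomp}, say $\calN$. It has the basis
$$n_0=x_0x_3-x_1x_2,\qquad n_1=x_1^2-x_0x_2,\qquad n_2=x_2^2-x_1x_3.$$
A twisted cubic is the base locus of its net of quadrics, and $\calN,\calN'$ are
the only invariant nets. We obtain the following.

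\begin{proposition}\label{cubics}
There are exactly two $\frakA_5$-invariant twisted cubics in $|\bbU|$, the base
loci $C$ of $\calN$ and $C'$ of $\calN'$. Odd permutations interchange them.
\end{proposition}

The symplectic form
$$\Omega=x_0\wedge x_3-3x_1\wedge x_2$$
takes the value $(uv'-u'v)^3$ on a pair of cubes, so it is $G$-invariant. By
Schur's lemma it is the only such form up to a scalar, and therefore $\frakS_5$
preserves it up to scalars.

\begin{remark}
No other action of $\frakA_5$ on $\bbP^3=|E|$ preserves a smooth quartic (cf.\
\cite[\S2]{CPS}). Indeed, the centre of $G$ acts on $E$ by scalars, so a
reducible $E$ is $\Bbbk\oplus E_3$ or $E_2\oplus E_2'$, with irreducible summands
of the indicated dimensions. The invariant forms of degree $\le4$ on $E_3$ are
multiples of powers of one quadratic form $q$. So in the first case an invariant
quartic is a quadratic form in $x_0^2$ and $q$, and it factors. In the second
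case it has no terms of bidegree $(4,0)$ or $(3,1)$, since $S^4E_2$ and $S^3E_2$
are irreducible, and it is singular along $|E_2|$.
\end{remark}

\section{The pencil of invariant quartics in $|\bbU|$}
Fix $s\in G$ of order $5$ and choose $u,v$ with
$s(u,v)=(\epsilon^3u,\epsilon^2v)$. Then $s$ acts on $\bbU$ as
$\mathrm{diag}(\epsilon^4,\epsilon^3,\epsilon^2,\epsilon)$. A $5$-cycle is
conjugated to its square by a $4$-cycle. Let $K$ be a matrix representing such a
$4$-cycle, so that $K^{-1}sK=s^2$.

\begin{proposition}
After rescaling $K$ and the coordinate $v$, we have
\begin{equation}\label{K}
K(x_0,x_1,x_2,x_3)=\tfrac{1}{\sqrt3}(3x_2,\ x_0,\ -x_3,\ 3x_1).
\end{equation}
In particular, $K^2(x)=(-x_3,x_2,-x_1,x_0)$ and $K^4=-1$.
\end{proposition}

\begin{proof}
The matrix $K$ takes the $\lambda$-eigenline of $s$ to the $\lambda^2$-eigenline,
so $K(x)=(ax_2,bx_0,cx_3,dx_1)$. Multiplying $K$ by $\mu$ and $v$ by $\tau$
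replaces $(a,b,c,d)$ with $\mu(\tau^{-2}a,\tau b,\tau^{-1}c,\tau^2d)$. Thus we
may assume $b=1$, $c=-1$. The form
$K^*\Omega=3x_0\wedge x_3-ad\,x_1\wedge x_2$ is proportional to $\Omega$, whence
$ad=9$. Since $K^2$ represents an even permutation,
$n_1\circ K^2=a^2x_2^2-ad\,x_1x_3$ lies in $\calN$, whence $a=d=\pm3$. The choice
$\mu=\tau=-1$ reverses this sign and keeps $b,c$. It remains to divide $K$ by
$\sqrt3$.
\end{proof}

The forms $r_j=3n_j\circ K$ are a basis of $\calN'$:
\begin{equation}\label{r}
r_0=x_0x_3+9x_1x_2,\qquad r_1=x_0^2+3x_2x_3,\qquad r_2=x_3^2-3x_0x_1.
\end{equation}
The discriminant of a binary cubic and its transform,
$$F=n_0^2-4n_1n_2,\qquad F'=F\circ K=\tfrac19(r_0^2-4r_1r_2),$$
are $G$-invariant. The monomial $x_0^3x_1$ occurs only in $F'$, so they span the
pencil. Since $K^2$ takes $(n_0,n_1,n_2)$ to $(-n_0,n_2,n_1)$, we have
$F'\circ K=F$. Hence exactly two members of the pencil are $\frakS_5$-invariant,
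the surfaces $\sfS_\pm=V(F'\pm F)$:
\begin{align*}
\sfS_+:&\quad x_0^2x_3^2+9x_1^2x_2^2+2x_0^3x_1-2x_2x_3^3+6x_0x_2^3+6x_1^3x_3=0,\\
\sfS_-:&\quad -x_0^2x_3^2+9x_0x_1x_2x_3+9x_1^2x_2^2+x_0^3x_1-x_2x_3^3
-3x_0x_2^3-3x_1^3x_3=0.
\end{align*}
They are called $\sfS_3$ and $\sfS_4$ in \cite{Dolgachev}. We prove that they are
smooth without using these equations.

\begin{proposition}\label{orbits}
Every $\frakS_5$-orbit in $|\bbU|$ has at least $20$ points.
\end{proposition}

\begin{proof}
Suppose that a point $[x]$ is fixed by two distinct conjugate involutions
$\alpha,\beta\in\frakS_5$. They are conjugate under $\frakA_5$, so they are
represented by matrices $A$ and $B=gAg^{-1}$ with $g\in G$. Then $\alpha\beta$ is
represented by $h=AB^{-1}=(AgA^{-1})g^{-1}\in G$. As $A^2$ and $B^2$ are the same
scalar, $hx=\pm x$. By the table, $\alpha\beta$ has order $3$.

So the stabilizer of $[x]$ contains neither a Klein four-group nor a dihedral
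group $D_{10}$, because these contain involutions, conjugate in $\frakS_5$, whose
product has order $2$ or $5$. The subgroups of $\frakS_5$ of order $>6$ are
$D_8$, $\frakS_3\times\frakS_2$, $\frakA_4$, $\frakS_4$, $\frakA_5$, $\frakS_5$,
which contain a four-group, and $D_{10}$ and its normalizer. Therefore the
stabilizer has order at most $6$.
\end{proof}

\begin{theorem}\label{smooth}
The two $\frakS_5$-invariant members $\sfS_+$ and $\sfS_-$ of the pencil are
smooth.
\end{theorem}

\begin{proof}
Let $X$ be one of them. The group $\frakA_5$ acts trivially on any set of at most
$4$ elements, so each irreducible factor of the equation of $X$ is invariant.
There are no invariant linear or quadratic forms on $\bbU$. Hence $X$ is reduced
and irreducible, and so is its general plane section, which then has at most $3$
singular points.

It follows that the union $Z$ of the curves in $\mathrm{Sing}(X)$ has degree at
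most $3$. Each component of $Z$ is $\frakA_5$-invariant, and so spans $|\bbU|$.
If $Z$ were non-empty, it would be an $\frakS_5$-invariant twisted cubic, contrary
to Proposition \ref{cubics}.

Thus $\mathrm{Sing}(X)$, the base locus of the polar cubics of $X$, is finite. Two
general polars meet $X$ in a finite scheme of length $4\cdot3\cdot3=36$, to which
every singular point of $X$ contributes at least $2$. So there are at most $18$
singular points, and by Proposition \ref{orbits} there are none.
\end{proof}

\section{The discriminant and the Steinerian of the web}
The \emph{discriminant surface} in $|\bbW|$ and the \emph{Steinerian surface} in
$|\bbU|$ are defined by the $G$-invariant quartic forms
$$D(y)=\det(q_y),\qquad J(x)=\det(\partial Q_k/\partial x_j),$$
where $Q_1,\ldots,Q_4$ is any basis of the web. The zeros of $D$ are the singular
quadrics of the web, and the zeros of $J$ are their singular points. Put
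$p_m=y_1^m+\cdots+y_5^m$, and let $y^0=(2,2,2,-3,-3)$. We have $p_2(y^0)=30$ and
$p_4(y^0)=210$, so
$$S_{7/30}=V(30p_4-7p_2^2)$$
is the only member of the Hashimoto pencil through $[y^0]$. The next fact is part
of \cite[Proposition 3.1]{Hashimoto}; we check it over our field.

\begin{proposition}\label{nodes}
The singular points of $S_{7/30}$ are the ten points in the orbit of $[y^0]$.
They are ordinary nodes.
\end{proposition}

\begin{proof}
At a singular point the partial derivatives $120y_j^3-28p_2y_j$ are all equal. So
the $y_j$ take either two values, or three values with sum $0$. As $\sum y_j=0$,
the point is, up to order and scaling, one of
$$y^0,\quad (1,1,1,1,-4),\quad (1,-1,0,0,0),\quad (1,1,-1,-1,0).$$
The values of $30p_4-7p_2^2$ there are $0,\ 5000,\ 32,\ 8$. In the affine chart
of points $y^0+z$ with $z_1+z_2+z_3=z_4+z_5=0$, the equation begins with the
non-degenerate form $300(z_1^2+z_2^2+z_3^2)+1200(z_4^2+z_5^2)$.
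\end{proof}

\begin{theorem}\label{disc}
The discriminant surface of the icosahedral web is $S_{7/30}$. Thus $S_{7/30}$ is
a Cayley symmetroid, and its ten nodes are the quadrics of rank $2$ in the web.
\end{theorem}

\begin{proof}
An $\frakA_5$-invariant polynomial of degree $<10$ in $y_1,\ldots,y_5$ is
symmetric, so $D$ is a linear combination of $p_4$ and $p_2^2$. It is enough to
show that $D(y^0)=0$ and $D\ne0$.

The form $q=q_{y^0}$ is invariant under the lift $g\in G$ of order $3$ of
$(123)$, and under a lift $h$ of $(12)(45)$. Here $h^2=-1$ and $hgh^{-1}=g^{-1}$.
Let $e\in\bbU$ be an eigenvector of $g$ with eigenvalue $\omega$. Then $he$ has
eigenvalue $\omega^2$, and $\bbU=\Bbbk e\oplus\Bbbk he\oplus\bbU^g$. Invariance
under $g$ makes $e$ orthogonal to itself and to $\bbU^g$. Invariance under $h$
gives
$$q(e,he)=q(he,h^2e)=-q(e,he).$$
So $e$, and with it $he$, lies in the kernel of $q$. Hence $D(y^0)=0$.

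For $y=(1,1,1,1,-4)$ the form $q_y\ne0$ is invariant under the quaternion group
in $G$ lying over the four-group on $\{1,2,3,4\}$. Since $-1$ acts on
$\bbU/\ker q_y$ as $-1$, this space is a sum of copies of the irreducible
$2$-dimensional representation of the quaternion group. A single copy carries no
invariant quadratic form, its invariant bilinear form being alternating. So there
are two copies, $\ker q_y=0$, and $D\ne0$.

Finally, the corank of $q_y$ is at most the multiplicity of $D$ at $y$. So it is
$1$ at the smooth points of $S_{7/30}$. At the nodes it is at most $2$, and we
have found two independent vectors in the kernel.
\end{proof}

\begin{theorem}\label{stein}
The Steinerian surface of the icosahedral web is the smooth $\frakS_5$-invariant
quartic $\sfS_-$.
\end{theorem}

\begin{proof}
By Theorem \ref{disc}, the zeros of $J$ are the vertices of a $2$-dimensional
family of cones together with ten lines. Hence $J\ne0$. The chain rule gives
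$$J\circ K=\frac{\det(K^*|_{\bbW})}{\det K}\,J.$$
On both $\bbU$ and $\bbW$ the eigenvalues of $s$ are the four primitive fifth
roots of unity, and $K$ permutes the four eigenlines cyclically. An operator of
this kind with fourth power $c$ has characteristic polynomial $t^4-c$, and so has
determinant $-c$. Now $K^4$ is $-1$ on $\bbU$, hence $+1$ on quadratic forms.
Therefore $J\circ K=-J$. Since $J$ is a linear combination of $F$ and $F'$, which
$K$ interchanges, it is a multiple of $F'-F$.
\end{proof}

\section{The apolar system and Winger's sextics}
The \emph{apolar system} of the web is its annihilator
$\bbW^\perp\subset S^2\bbU$, a space of quadratic forms on $\bbU^\vee$. We
identify $\bbU^\vee$ with $\bbU$ by means of $\Omega$. \emph{Winger's sextic} is
the plane curve with the parametrization
\begin{equation}\label{sextic}
(u,v)\mapsto(3u^5v-v^6,\ u^6+3uv^5,\ -5u^3v^3)
\end{equation}
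(see \cite{Winger1}, \cite{Winger2}; we use the form given in
\cite[\S7]{Dolgachev}).

\begin{theorem}\label{winger}
The apolar system is spanned by the nets $\calN$ and $\calN'$ of quadrics through
the invariant twisted cubics $C$ and $C'$. Each net maps the base curve of the
other birationally onto an $\frakA_5$-invariant plane curve, projectively
equivalent to Winger's sextic. The singular points of this curve are ten nodes
forming one orbit.
\end{theorem}

\begin{proof}
The only $6$-dimensional subrepresentation of \eqref{decomp} is
$\calN\oplus\calN'$, so it equals $\bbW^\perp$. As $K$ interchanges the nets and
the curves, it suffices to consider the equivariant map
$f:C\to|\calN'^{\vee}|$. By \eqref{r},
$$f(u,v)=(r_0,r_1,r_2)=(10u^3v^3,\ u^6+3uv^5,\ v^6-3u^5v).$$
In the coordinates $(-r_2,r_1,-r_0/2)$ this is \eqref{sextic}. The three forms
have no common zero, and the fibre over $[0,0,1]$ is the reduced point $u=0$. So
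$f$ is birational onto a sextic $\Gamma$.

Let $g\in G$ have order $3$. Its two fixed points on $C$ are cubes of its
eigenvectors in $\bbV$, so they are represented by vectors of $\bbU^g$. Its
eigenvalues on $\calN'$ are $1,\omega,\omega^2$, and the eigenforms for $\omega$
and $\omega^2$ vanish on $\bbU^g$. Hence the two points have the same image $P$.
This point is fixed by the normalizer $\frakS_3$ of $\langle g\rangle$, a maximal
subgroup of $\frakA_5$. It is not fixed by $\frakA_5$, since $\calN'$ is
irreducible. So its orbit consists of ten points, at each of which $\Gamma$ has
at least two branches. The arithmetic genus of $\Gamma$ is $10$, so they are
nodes and there are no other singular points.
\end{proof}

\begin{remark}
A basis of the web can now be read off. Up to a scalar, $\Omega$ identifies
$(x_0,x_1,x_2,x_3)$ with $(3\partial_3,-\partial_2,\partial_1,-3\partial_0)$. The
quadratic forms killed by the six operators obtained in this way from the $n_j$
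and $r_j$ are spanned by
$$2x_1x_3+3x_2^2,\qquad x_0^2-2x_2x_3,\qquad x_3^2+2x_0x_1,\qquad
3x_1^2+2x_0x_2.$$
This is the basis with which the calculations of \cite[\S5]{Dolgachev} begin.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CPS} I. Cheltsov, V. Przyjalkowski, C. Shramov, \emph{Quartic double
solids with icosahedral symmetry}, Eur. J. Math. \textbf{2} (2016), 96--119.

\bibitem{CS} I. Cheltsov, C. Shramov, \emph{Two rational nodal quartic
$3$-folds}, Q. J. Math. \textbf{67} (2016), 573--601.

\bibitem{ATLAS} J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson,
\emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{Dolgachev} I. Dolgachev, \emph{Quartic surfaces with icosahedral
symmetry}, Adv. Geom. \textbf{18} (2018), 119--132; arXiv:1604.02567.

\bibitem{FMPK} G. Faina, S. Marcugini, F. Pambianco, H. Kaneta,
\emph{$S_5$-invariant nonsingular quartic surfaces}, arXiv:1605.08720.

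\bibitem{Hashimoto} K. Hashimoto, \emph{Period map of a certain K3 family with an
$\frakS_5$-action}, J. Reine Angew. Math. \textbf{652} (2011), 1--65.

\bibitem{Winger1} R. Winger, \emph{Self-projective rational sextics}, Amer. J.
Math. \textbf{38} (1916), 45--56.

\bibitem{Winger2} R. Winger, \emph{On the invariants of the ternary icosahedral
group}, Math. Ann. \textbf{93} (1925), 210--216.

\end{thebibliography}
\end{document}
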